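# Online sorting with recourse: the optimal trade-off up to an additive constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** In *online sorting*, $n$ reals arrive one at a time and are stored in an array so that the sum of differences between neighbouring items stays small. Abrahamsen, Bercea, Beretta, Klausen, and Kozma (ESA 2024) asked how the competitive ratio trades off against *recourse*, the amortized number of times an item is moved. Azar et al. (2026) recently made both quantities $O(\log\log n)$. We show that for every ratio $c\ge\log\log\log\log n$, the optimal recourse of an $O(c)$-competitive algorithm is
$$\max\{0,\ \log\log\log\log n-\log\log\log c\}\pm O(1).$$

- *Upper bound:* this is achieved deterministically, with exactly $n$ cells and no knowledge of the range of the values.
- *Lower bound:* it cannot be improved by randomization, even with $O(n)$ cells and a known range.

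In particular, ratio and recourse cannot both be constant, and the best common bound on the two is $\Theta(\log\log\log\log n)$.

## 1 Introduction

Online sorting is due to Aamand, Abrahamsen, Beretta, and Kleist [1]. Reals $x_1,\dots,x_n$ arrive in sequence and must be stored in distinct cells of an array of size $m\ge n$, where $n$ is known. The *cost* of the array is the sum of the absolute differences between neighbouring items, with empty cells skipped. Sorted order is optimal, so the optimum after $t$ arrivals is $\mathrm{OPT}_t=\max_{i\le t}x_i-\min_{i\le t}x_i$. Two extreme versions of this task have received much attention.

- *No moves.* For $m=n$ the competitive ratio is $\Theta(\sqrt n)$, with or without randomization [1, 2]. For $m=(1+\varepsilon)n$ and a known range it is $O(\varepsilon^{-1}\log^2n)$ [5] (see also [13]), and $\Omega(\log n/\log\log n)$ for deterministic algorithms [1]. Random inputs allow ratio $\Theta(\log n)$ with $m=n$ [9, 10, 11].
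- *No error.* Keeping the array sorted is the list labeling problem. With $m=2n$ it takes $\Theta(\log^2n)$ moves per item deterministically [8, 12], and $\log n\cdot(\log\log n)^{O(1)}$ moves suffice with randomization [6].

Abrahamsen et al. [2] asked for the trade-off between these extremes. Formally, a *move* occurs when an earlier item changes its cell during an insertion. An algorithm has *recourse* $r$ if it makes at most $rn$ moves in total. It is *$c$-competitive* if its cost is at most $c\cdot\mathrm{OPT}_t$ after every insertion $t$. For randomized algorithms both conditions are in expectation, against an oblivious adversary.

The closest earlier work is by Azar, Bhore, Dey, Panigrahi, Vardi, and Zhang [4]. They give a family of trade-offs in which the pair (ratio, recourse) can be $(O(\log\log n),O(\log\log n))$, $(O(\log n),O(1))$, or $(O(1),O(\log n))$. They also prove a lower bound for the variant with deletions. For insertions alone, we know of no previous result that excludes constant ratio with constant recourse.

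**The trade-off.** Logarithms are binary, $\log^{(j)}$ is the $j$-fold logarithm, and $n$ is sufficiently large. The hidden constants in the next two theorems are absolute.

**Theorem 1.** *For every $c\ge\log^{(4)}n$ there is a deterministic $O(c)$-competitive algorithm for online sorting of $n$ arbitrary reals in $n$ cells, with recourse*
$$\max\{0,\log^{(4)}n-\log^{(3)}c\}+O(1).$$

**Theorem 2.** *Let $c\ge4$ and $\gamma\ge1$. Every (possibly randomized) $c$-competitive algorithm that uses at most $\gamma n$ cells has recourse at least*
$$\log^{(4)}n-\log^{(3)}(\gamma c)-O(1).$$
*This holds even for inputs from $[0,1]$ that start with $0$ and $1$.*

A constant factor in $c$ changes $\log^{(3)}c$ by $O(1)$, so the bounds match. Two special cases follow by substitution.

**Corollary 3.** *Fix $\gamma\ge1$. With $\lceil\gamma n\rceil$ cells, the following hold for both deterministic and randomized algorithms.*

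1. *The least achievable maximum of ratio and recourse is $\Theta(\log^{(4)}n)$.*
2. *For every fixed $r$ above an absolute constant, the best ratio with recourse $r$ is $2^{(\log\log n)^{\Theta(2^{-r})}}$.*

**Batched input.** Both theorems come from studying inputs that arrive in batches, where the algorithm sees a whole batch before placing it. Writing each batch as a sorted run gives a cost linear in the number of batches. We show that constant cost is possible with very few moves, using a space overhead that is subpolynomial in the number of batches.

**Theorem 4.** *Let $k$ be a sufficiently large integer. Suppose that at most $q$ items from $[0,1)$ arrive in at most $2^{k^2}$ batches. A deterministic algorithm with $k^{O(k)}q$ cells keeps the cost at most $4$ after every batch. When $t$ items have arrived, it has made at most $2t/k$ moves.*

This explains the four logarithms. Suppose there are $2^\xi$ cells per item. Then about $2^{\xi^2}$ batches can be absorbed almost for free. Collecting one batch is a new instance with $\xi^2$ in place of $\xi$, and handing the batch over costs one move per item. So each unit of recourse squares $\xi$. We can start at $\xi\approx\log c$ and stop at $\xi\approx\log\log n$, where the algorithm of [5] has constant cost without any moves. The lower bound shows that slightly more batches force almost every item to move, so $\xi$ cannot grow faster.

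Several ingredients are borrowed. Array segments labelled by dyadic intervals appear in [5], and a backyard for overflowing items appears in [2]. Using the algorithm of [5] as a buffer that emits sorted runs is the starting point of [4]. We also use the logarithmic method [7] and two standard facts of dyadic harmonic analysis (see [3]). Our hard input passes from fine to coarse scales, as does the adversary of [1]. Localizing the cost to value intervals and counting moves separately at each depth of a hierarchy are also features of the lower bound with deletions in [4].

**Paper structure.** We prove Theorem 4 in §2, Theorem 1 in §3, and Theorem 2 in §4. Open questions are in §5. Three routine claims are proved in the Appendix.

## 2 Competitiveness for batched online sorting

In this section we prove Theorem 4. Set
$$b=2^k,\qquad \kappa_j=3^jkb,\qquad F=2(97k^8)^k,\qquad T^*=8k^5b\,\kappa_k .$$
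Let $N$ be the least power of two with $N\ge4T^*Fq$, and scale the values to $[0,N)$.

**Notation.** A *dyadic interval* is one obtained from $[0,N)$ by repeated halving. We write $|X|$ for the length (Lebesgue measure) of a set $X$. A finite multiset of dyadic intervals is *$\kappa$-sparse* if, for every dyadic $Q$, the members contained in $Q$ have total length at most $\kappa|Q|$. This is the Carleson packing condition. The next two claims are forms of the Calderón–Zygmund decomposition and the John–Nirenberg inequality.

**Claim 5** (proof in Appendix A). *Let $\nu$ be the counting measure of a finite multiset, or $\beta\ge1$ times the length measure on a finite union of dyadic intervals. Suppose its mass $\|\nu\|$ is at most $N/2$. The maximal dyadic intervals $J$ with $\nu(J)>|J|/2$ form a finite disjoint family that carries all of $\nu$. They satisfy $\nu(J)\le|J|$ and have total length at most $2\|\nu\|$.*

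We call this family the *cover* of $\nu$.

**Claim 6** (proof in Appendix A). *Let $h,\kappa$ be positive integers. In a $\kappa$-sparse multiset, the members that are contained in more than $h\kappa$ members account for at most an $e^{1-h}$ fraction of the total length.*

We treat the array as a real segment in which items occupy disjoint unit segments. Rounding their left ends down gives distinct cells in the same order.

### 2.1 Blocks and stores

A *block* with *label* $J$, where $J$ is dyadic, is an array segment of length $|J|$ that holds only values from $J$. When a block is shifted, its contents move with it. There are two kinds of blocks.

- A *leaf* holds at most $|J|$ items in sorted order. These items *belong* to it.
- A *container* holds other blocks. An item belongs to it if the item belongs to a block that was sent to it.

A *store* with parameter $\kappa$ is an array segment that receives blocks online, with the promise that their labels form a $\kappa$-sparse multiset. Every container holds one store, and there is one more store at the top.

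A block is *buried* once its label is contained in the labels of more than $k^3\kappa$ blocks sent to the same store. A block that is buried on arrival gets no space. A block that is buried later keeps its space. In both cases all items that belong to it, now or later, are kept in a separate *backyard* of $q$ cells. Stores inside a buried block continue only as bookkeeping.

**Lemma 7.** *Let $T=8k^5\kappa$. A store with parameter $\kappa$ can be implemented in either of the following ways.*

*(a) Let $X$ be a finite union of dyadic intervals, and suppose every label $J$ satisfies $|J\cap X|\ge|J|/k$. Then space $2kT|X|$ suffices. The blocks form $T$ consecutive sequences, each sorted by the left endpoints of the labels.*

*(b) For arbitrary labels, space $2T^2N$ suffices. Each block has an anchor point in its label, and the blocks are sorted by anchor.*

*In both cases the store makes at most $1/(2k^2)$ moves per item belonging to its blocks.*

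*Proof.* Suppose a block with label $J$ arrives and is not buried. We exhibit at least $T/4$ ways to insert it. They shift pairwise disjoint sets of blocks, all with labels contained in $J$.

(a) Divide the store into $T$ lanes of length $2k|X|$. In each lane, a dyadic interval $Q$ corresponds in left-to-right order to a segment of length $2k|Q\cap X|$. We keep each block inside the segment of the largest label in its lane that contains its own label.

Call a lane *eligible* if none of its labels contains $J$, and its labels inside $J$ have total length at most $|J|$. At most $k^3\kappa$ lanes fail the first condition. By sparsity, at most $\kappa$ fail the second. In an eligible lane, the segment of $J$ holds exactly the blocks with labels inside $J$, and its length is at least $2|J|$. We repack these blocks and the new one into that segment, sorted by left endpoint.

(b) Maintain a density $f$ of free space on $[0,N)$, initially $2T^2$. Each placed block has a distinct anchor and an allotment of space. The block with anchor $a$ starts at position $\int_0^af$ plus the allotments of all blocks with smaller anchors.

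Split $J$ into $T$ equal parts. To insert the block in a part $P$, multiply $f$ by $1-1/T$ on $P$, choose a new anchor in $P$, and allot the released space $\frac1T\int_Pf$ to the block. Only blocks anchored in $P$ are shifted.

Let $g(x)$ count the earlier labels that contain $x$. Then $f\ge2T^2(1-g/T)$. The average of $g$ on $J$ is at most $k^3\kappa+\kappa\le T/4$, so on at least $T/2$ parts its average is at most $T/2$. Each of these parts releases space at least $T|P|=|J|$. Exclude the at most $k^3\kappa\le T/4$ parts that hold the anchor of a block whose label contains $J$. At least $T/4$ parts remain, and every block anchored in them has its label inside $J$.

In both cases we choose the option that moves the fewest items. We pay for it by charging $4/T$ to each item held in a block of this store with label inside $J$. An item is charged at most $k^3\kappa$ times before its block is buried. Its total charge is at most $4k^3\kappa/T=1/(2k^2)$. ∎

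### 2.2 The algorithm

Blocks pass through levels $0,1,\dots,k$. A *period* of level $j$ consists of $b^j$ consecutive batches, so the whole input lies in one period of level $k$. Level $j$ receives the blocks output by level $j-1$. It either outputs such a block unchanged or sends it to one of its own containers. It also outputs every container that it creates. We maintain the following invariant.

> (I) The labels output by level $j$ during one of its periods are $\kappa_j$-sparse.

The output of level $k$ goes to the top store, which is of type (b) with parameter $\kappa_k$.

**Level 0.** For each batch, take the cover of its counting measure. For each $J$ in the cover, output a leaf that holds the items of the batch in $J$. These labels are disjoint, so (I) holds.

**Level $j\ge1$.** The level starts afresh in each period. Write $\kappa=\kappa_{j-1}$. A period consists of $b$ *subperiods*, each with $\kappa$-sparse input. Let $\mu_\tau(Q)$ be the total length of the labels inside $Q$ received during the first $\tau$ subperiods.

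For each of the $k$ values $z\in\{\kappa,2\kappa,4\kappa,\dots,b\kappa/2\}$, let $H_z(\tau)$ be the union of the dyadic intervals $Q$ with $\mu_\tau(Q)\ge z|Q|$. This set is empty for $\tau=0$ and grows with $\tau$. For $1\le\tau<b$, let $\tau^-$ be $\tau$ with its lowest nonzero binary digit cleared, and put
$$X_{z,\tau}=H_z(\tau)\setminus H_z(\tau^-).$$
Then $H_z(\tau)$ is the union of at most $k$ sets $X_{z,\tau'}$ with $\tau'\le\tau$. Also, for fixed $z$, each point lies in at most $k$ of the sets $X_{z,\tau}$.

*Creating containers.* At the end of subperiod $\tau<b$, do the following for each $z$. Let $\nu$ be $48k^6z$ times the length measure on $X_{z,\tau}$. For each $U$ in the cover of $\nu$, output an empty container with label $U$. It holds a store of type (a) with parameter $3z$ and set $X_{z,\tau}\cap U$. This store has length $\nu(U)\le|U|$, so it fits.

*Routing blocks.* Suppose a block with label $J$ is received in subperiod $\tau+1$. If $J\not\subseteq H_\kappa(\tau)$, output it. Otherwise, its *class* is the largest $z$ with $J\subseteq H_z(\tau)$. Some $\tau'\le\tau$ satisfies $|J\cap X_{z,\tau'}|\ge|J|/k$. For the corresponding measure we have $\nu(J)>|J|/2$, so $J$ lies in the label of a container created for $(z,\tau')$. Send the block to that container.

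**Claim 8.** *Within a period, the labels of class $z$ are $3z$-sparse. Moreover, (I) holds for level $j$.*

*Proof.* Fix a dyadic $Q$. Let $\tau+1$ be the last subperiod in which a label $J\subseteq Q$ of class $z$ is received. Then $\mu_\tau(Q)<2z|Q|$. For $z<b\kappa/2$ this holds because $J$ would otherwise have a higher class, and for $z=b\kappa/2$ it holds because $\tau<b$. Hence the labels of class $z$ inside $Q$ have total length at most
$$\mu_{\tau+1}(Q)\le(2z+\kappa)|Q|\le3z|Q|.$$

The same argument shows that the labels output unchanged are $2\kappa$-sparse. The container labels form at most $kb$ families of disjoint intervals. Since $2\kappa+kb\le\kappa_j$, (I) follows. ∎

Thus every store receives the input promised to it.

**Claim 9.** *When $t$ items have arrived, all blocks together have length at most $Ft$. At most $|J|$ items belong to a block with label $J$.*

*Proof.* The leaves have total length at most $2t$. Suppose level $j$ has so far received total length $\mu$ in some period. Considering the maximal intervals in the definition of $H_z$ gives $|H_z(\tau)|\le\mu/z$. Hence $\sum_\tau|X_{z,\tau}|\le k\mu/z$. By Claim 5, the containers of this period have total length at most $96k^8\mu$, summed over all $k$ classes. So each level multiplies the total length by at most $97k^8$. The same calculation shows that every measure we use has mass at most $Fq\le N/2$, as Claim 5 requires.

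The second statement holds for leaves. Consider a container with label $U$, parameter $3z$ and set $X$. The maximal labels sent to it have total length at most $k|X|$. By sparsity, all labels sent to it have total length at most $3zk|X|\le|U|$. The statement follows by induction on the level. ∎

*Proof of Theorem 4.* The top store and the backyard together occupy at most $2(T^*)^2N+q=k^{O(k)}q$ cells.

An item lies in at most $k+1$ nested stores. By Lemma 7, the stores make at most $t/k$ moves. Each block is sent to exactly one store, so by Claims 6 and 9 the backyard holds at most
$$e^{1-k^3}Ft\le t/(k2^{k^2})$$
items. We sort the backyard after every batch. This takes at most $t/k$ moves in total, including the moves into it.

To bound the cost, associate with each block a closed walk on the value axis. It starts at the left endpoint of the label $J$ and visits the items held in the block in array order. For a leaf, length $2|J|$ suffices. For a container, each lane needs length at most $2|J|$, in addition to the walks of its blocks. For the top store, walk from $0$ to $N$ through the anchors. At each anchor, make a detour of length at most $2|J|$ and follow the walk of its block.

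The resulting walk has length at most $N+(2T^*+2)Ft\le2N$. The backyard and the step to it add at most $2N$. Scaling back gives cost at most $4$. ∎

## 3 Competitiveness for online sorting with recourse

We now prove Theorem 1. We need one external result.

**Theorem 10** (Azar, Panigrahi, and Vardi [5]). *There is a deterministic algorithm that places $q\ge2$ items from $[0,1]$ online into $O(q\log^2q)$ cells, without moves and with cost $O(1)$.*

Deleting items never increases the cost, so this bound holds at all times. Let $\xi^*$ be a sufficiently large integer constant. The next claim is used for both the upper and the lower bound.

**Claim 11** (proof in Appendix B). *Suppose that $\xi_0\ge\xi^*$ and $\xi_e^2/\log^5\xi_e\le\xi_{e+1}\le\xi_e^2\log^5\xi_e$ for all $e$. Then $\log\log\xi_e=\log\log\xi_0+e\pm O(1)$, and $\sum_e\xi_e^{-1/2}=O(1)$.*

**A buffer.** We first handle an array that is only sparsely filled.

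**Lemma 12.** *Let $\xi\ge\xi^*$ and $1\le M\le n$ be integers, and let $r=\max\{0,\log^{(4)}n-\log\log\xi\}$. There is a deterministic algorithm with $M$ cells that accepts $q\ge\max\{1,M/2^{\xi+1}\}$ items from $[0,1)$. Its cost is always $O(r+1)$, and it makes at most $(r+O(1))t$ moves in the first $t$ insertions.*

*Proof.* If $M<2^{\xi+1}$, take $q=1$. Otherwise let $q=q_0$ be the largest power of two that is at most $M/2^\xi$. Put $\xi_0=\xi$ and
$$k_e=\lfloor\xi_e/\log^2\xi_e\rfloor,\qquad \xi_{e+1}=\xi_e+k_e^2,\qquad q_{e+1}=\max\{1,q_e/2^{k_e^2}\}.$$
Let $R$ be the first index with $q_R=1$ or $2^{\xi_R}\ge\log^3n$. By Claim 11, $R\le r+O(1)$.

We use stages $0,\dots,R$ in disjoint segments of the array. Stage $e$ has capacity $q_e$. Each stage $e<R$ runs Theorem 4 with parameter $k_e$. Since $q_e\le M2^{-\xi_e}$, it needs at most $M2^{-\xi_e/2}$ cells, and these sum to at most $M/2$. Stage $R$ is a single cell if $q_R=1$, and runs Theorem 10 otherwise. It also needs at most $M/2$ cells.

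New items enter stage $R$. When a stage $e\ge1$ is full, its items are handed to stage $e-1$ as one batch, and stage $e$ restarts. Each stage contributes $O(1)$ to the cost. The handovers move each item at most $R$ times. The moves within stages number at most $\sum_e2t/k_e=O(t)$. ∎

**The full array.** It remains to handle the shrinking free space and the unknown range.

*Proof of Theorem 1.* Let $\xi=\max\{\xi^*,\lfloor\frac12\log c\rfloor\}$ and $p=2^\xi$. Then $p\log p=O(c)$, and the value $r$ of Lemma 12 is at most $\max\{0,\log^{(4)}n-\log^{(3)}c\}+O(1)$.

Pack the initial copies of $x_1$ at the left end of the array. Once a different value has appeared, let the *scale* $D$ be the least integer power of two that exceeds $|x_i-x_1|$ for all items so far. Then $D\le2\,\mathrm{OPT}_t$.

We keep a prefix of the array packed with sorted runs and proceed in *rounds*. A round applies Lemma 12 to the $M$ remaining cells and the range $[x_1-D,x_1+D)$. It is *complete* when the buffer is full. It is *interrupted* just before inserting an item that increases $D$. In either case its items are sorted and appended to the prefix as a new run, which costs at most one move per item. A complete round reduces $M$ by at least a $1/(2p)$ fraction.

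Let $y_0=p^2$ and $y_{i+1}=2^{\sqrt{y_i}}$. A round is *early* if it starts with $M>n/y_0$. It belongs to *era* $i$ if it starts with $n/y_{i+1}<M\le n/y_i$. There are $O(p\log p)$ complete early rounds and $O(\log^*n)$ eras. After a round that is not early, we merge its run with the preceding run if they have the same era and scale.

Era $i$ contains at most $n/y_i$ items and $O(p\sqrt{y_i})$ complete rounds. So the merges after complete rounds take $\sum_iO(pn/\sqrt{y_i})=O(n)$ moves. Each item takes part in at most one merge after an interrupted round. The recourse is therefore $r+O(1)$. No merge occurs before time $n/2$, so this amortized bound also holds for every prefix of the input.

Each scale $D$ has $O(p\log p+\log^*n)$ runs. Each of them costs $O(D)$, including the step from the preceding run. Summing over the scales and adding the buffer gives cost
$$O(p\log p+\log^*n+r+1)\cdot\mathrm{OPT}_t=O(c)\cdot\mathrm{OPT}_t.$$
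∎

**Remark 13.** For every fixed $\delta>0$, a constant ratio is possible with recourse $O(2^{(\log\log n)^\delta})$. Take $\xi=\lceil(\log\log n)^{\delta/2}\rceil$, so that $r=O(1)$. Use only two eras, $M>n/\log n$ and $M\le n/\log n$, and merge in both. Each scale then has at most two runs, and the merges take $O(pn\log\log n)$ moves.

## 4 Lower bound for online sorting with recourse

We prove Theorem 2 with a random input that does not depend on the algorithm. Expectations are over this input and the coins of the algorithm. A lower bound on the expected number of moves then holds for some fixed input as well.

The input consists of nested clusters. Each cluster releases its subclusters in waves, from fine to coarse. The algorithm cannot afford a separate run for each wave, so it must fit new subclusters among earlier items. It cannot predict where room will be needed. Consequently, at each level of nesting, it must either halve the density of the items or move some of them.

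**Parameters.** Let
$$\xi_0=\max\{\xi^*,\lceil\log(2\gamma c)\rceil\},\qquad \xi_{e+1}=\lceil\xi_e^2\log^4\xi_e\rceil .$$
If $\xi_1>\log\log n$, the theorem is trivial. Otherwise let $R$ be the largest index with $\xi_R\le\log\log n$. By Claim 11,
$$R\ge\log^{(4)}n-\log^{(3)}(\gamma c)-O(1).$$

The input is described by a tree. Its levels of branching are grouped from the top into *epochs* $0,\dots,R-1$. With $\xi=\xi_e$, epoch $e$ has $sk$ levels, all of which use the parameters
$$k=2\xi,\qquad s=\lceil30\log\xi\rceil,\qquad K=2^{\lceil3\log\xi\rceil},\qquad B=K^{2sk}.$$
Since $(BK)^{sk}=2^{O(\xi^2\log^3\xi)}$, induction on $e$ gives
$$2\gamma c\prod_{\text{levels before epoch }e}BK\ \le\ 2^{\xi_e}.\tag{1}$$

Let $Q$ be the product of $B^{2B+1}$ over all levels. Since $\log B=O(\xi\log^2\xi)$, we have $\log Q\le2^{\xi_R}/2$, and so $Q\le\sqrt n$. Let $n'$ be the largest multiple of $Q$ that is at most $n-2$.

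**Input distribution.** A node $A$ of the tree is a *cluster*. It has an interval $I_A$, a weight $w=w_A$, and a density $\rho_A=w/|I_A|$. The root has interval $[0,1]$ and weight $n'$.

The children of $A$ form $B$ *waves*, each of total weight $w/B$. For wave $i$, put
$$w_i=wB^{-2(B+1-i)},\qquad \lambda_i=Bw_i/\rho_A,\qquad \ell_i=\lambda_i/(BK).$$
Divide $I_A$ into $w/(Bw_i)$ intervals of length $\lambda_i$. In each of them place a child of weight $w_i$ and length $\ell_i$. All these children have the same offset from the left end of their interval. This *shift* is uniform in $[0,\lambda_i/2]$, independently for each pair $(A,i)$. Every child has density $K\rho_A$. We use the following property of the shift.

> (U) The expected number of children in wave $i$ whose left endpoint lies in a given interval of length $\Delta$ is at most $2\Delta/\lambda_i$.

A leaf of weight $w$ consists of $w$ items equal to its left endpoint. We identify each cluster with the set of items below it. By the choice of $n'$, every weight is an integer divisible by each $B$.

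The *word* of a cluster is the sequence of wave numbers on its path from the root. The input begins with $0$, $1$ and $n-n'-2$ further zeros. The leaves follow in lexicographic order of their words, with ties broken in a fixed way. The items of all clusters with a given word $\sigma$ arrive consecutively, during what we call *phase* $\sigma$.

**One epoch.** Fix an epoch $e$, with parameters $\xi,k,s,K,B$. Fix a word $\sigma$ whose length is the number of levels before this epoch. Let $Y$ be the set of items of phase $\sigma$, and let $u=|Y|$. The *subphases* are the phases whose words extend $\sigma$ by $sk$ letters.

For $y\in Y$, let $\pi(y)$ be the cell of $y$ at the end of its subphase. The map $\pi$ need not be injective. We say that $y$ *stays* if it is in cell $\pi(y)$ at the end of phase $\sigma$.

**Lemma 14.** *The expected number of items of $Y$ that stay is $O(u/\xi)$.*

*Proof of Theorem 2.* An item that does not stay is moved after the end of its subphase and no later than the end of phase $\sigma$. The subphases for epoch $e$ are the phases for epoch $e+1$. So for each item, these time spans are disjoint for different epochs. Summing over all epochs and words, the expected number of moves is at least
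$$n'\sum_{e<R}\bigl(1-O(1/\xi_e)\bigr)\ge n(R-O(1)).$$
∎

The rest of this section proves Lemma 14.

### 4.1 Windows and pieces

**Notation.** Clusters with word $\sigma$ have *height* $sk$, their children have height $sk-1$, and so on down to height $0$. We consider only these clusters. Let $\Gamma$ be the cost at the end of phase $\sigma$, so $\mathbb E\Gamma\le c$. Put $C=Kc/u$ and $\eta=2^{-k}K^{-2}$. By (1), we have $m\le2^\xi u$, and clusters of height $sk$ satisfy $c\rho_A\le2^\xi u$. Hence every cluster satisfies
$$C\rho_A/B\le2^\xi K^{1-sk}\le\eta.\tag{2}$$

Number the cells from $0$. A *window* is a range of cells $[tL,(t+1)L)$, where $t\ge0$ and $L=n'/2^j$ are integers. It may extend past the end of the array. Any two windows are nested or disjoint. For $S\subseteq Y$, write
$$S(W)=\{y\in S:\pi(y)\in W\}.$$

Let $L_A=w_A/B$. A *piece* of height $j$ is a nonempty set $A(W)$, where $A$ has height $j$ and $|W|=L_A$. The pieces of height $j$ partition $Y$, and they refine the pieces of height $j+1$.

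When a cluster $A$ of positive height is fixed, put $L_i=w_i/B$ for $1\le i\le B+1$, where $w_{B+1}=w_A$. Thus $L_i=L_a$ for the children $a$ in wave $i$, and $L_{B+1}=L_A$. An *$i$-window* is a window $W$ with $L_i\le|W|\le L_{i+1}$. It is *fine* if $|W|=L_i$, and *coarse* if $|W|=L_{i+1}=Bw_i$. Let $E_i$ be the set of items of $A$ in waves before $i$.

**Cleaning.** Let $Z$ be the set of items that stay, with two kinds of items removed.

- (Z1) Remove the items of every cluster $a$ of height below $sk$ whose interval is at distance less than $|I_{a'}|$ from that of a sibling $a'$ in a later wave.
- (Z2) For every $A$, $i$ and $i$-window $W$ with $|E_{i+1}(W)|>K|W|$, remove $E_{i+1}(W)$.

By (U), each later wave causes (Z1) for a given cluster with probability at most $8/(BK)$. For a fixed $A$, the sets in (Z2) are nested or disjoint. Items that stay occupy distinct cells, so they make up at most a $1/K$ fraction of each such set. Summing over the heights, the expected number of staying items removed is at most $9sku/K=O(u/\xi)$. It therefore suffices to bound $\mathbb E|Z|$.

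Two distinct clusters of the same height that both meet $Z$ are *separated*: the distance between their intervals is at least the length of either. Indeed, they are, or descend from, distinct siblings. Siblings in the same wave are separated by construction. Otherwise the siblings have height below $sk$, and (Z1) applies.

Let $\Gamma_A$ be the cost of the subsequence $Z\cap A$ at the end of phase $\sigma$. It is at most the cost of the whole array after every value is replaced by its nearest point in $I_A$. Over disjoint intervals these costs sum to at most $\Gamma$. So for each height $j$,
$$\sum_{A\text{ of height }j}\Gamma_A\le\Gamma.\tag{3}$$

**Claim 15.** *For each height, the expected sum of $|W|$ over the pieces $A(W)$ that meet $Z$ is at most $2^{\xi+2}u$.*

*Proof.* The pieces with $Z(W)\subseteq A$ have disjoint windows, of total length at most $2m$. For any other such piece, $W$ contains two consecutive items of $Z$, exactly one of which is in $A$. By separation they differ by at least $|I_A|$. A consecutive pair is used by at most two pieces, so $\sum|I_A|\le2\Gamma$ over these pieces. Since $|W|=\rho_A|I_A|/B$, (2) bounds their expected total length by $2u$. ∎

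### 4.2 Halving the density

Let $G_j$ be the union of the pieces of height $j$ that meet $Z$. Then $Z\subseteq G_0\subseteq\dots\subseteq G_{sk}\subseteq Y$. We show that these sets grow geometrically unless they are already negligible.

**Lemma 16.** *For $0\le j\le(s-1)k$,*
$$\mathbb E|G_j|\le36\,\mathbb E|G_{j+k}\setminus G_j|+O(ku/K).$$

Rearranging gives $\mathbb E|G_j|\le\frac{36}{37}\mathbb E|G_{j+k}|+O(ku/K)$. Applying this $s$ times,
$$\mathbb E|Z|\le(36/37)^su+O(ku/K)=O(u/\xi),$$
which proves Lemma 14.

*Proof of Lemma 16.* Call the items of $G_j$ *marked*. Since windows are nested or disjoint, every cluster $A$ of height above $j$ has the following property.

> (M) Let $W$ be an $i$-window and let $a$ be a child of $A$ in a wave $i'\le i$. If $a(W)$ contains a marked item, then it contains an item of $Z$.

**Selecting items.** For each cluster $A$ of height $j+d$, where $0\le d\le k$, we select a set $S_A\subseteq A$ of marked items such that
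$$|S_A(W)|\le K2^{-d}|W|\qquad\text{whenever }|W|\ge L_A.\tag{4}$$

For $d=0$, select all marked items of $A$. If $j\ge1$, then (4) follows from (Z2) with $i=B$. If $j=0$, then $A$ lies in one subphase, so $\pi$ is injective on $A$.

For $d\ge1$, let $\alpha=K2^{1-d}$ be the bound that (4) gives for the children. Let $N_i$ be the union of the sets $S_a$ over the children $a$ in wave $i$. A coarse $i$-window $V$ is

- *crowded* if $|E_i(V)|\ge\alpha|V|/4$;
- *flooded* if it is not crowded and $|N_i(V)|>\alpha|V|/4$;
- *light* otherwise.

Let $S_A$ be the union of the sets $N_i(V)$ over all $i$ and all light coarse $i$-windows $V$. Consider a maximal light window $V$, belonging to wave $i$. It contains no selected item of a later wave, since that item would lie in a larger light window. Hence
$$|S_A(V)|\le|E_i(V)|+|N_i(V)|\le\alpha|V|/2.$$
Summing over the maximal light windows proves (4).

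By (4) and Claim 15, the expected number of items selected at height $j+k$ is at most $K2^{-k}2^{\xi+2}u\le u/K$. Every other marked item is *dropped* at some cluster: it lies in $N_i(V)$ for a flooded or crowded $V$. It remains to count the dropped items.

**Expensive windows.** Fix $A$, and let $W$ be an $i$-window with $N_i(W)\ne\emptyset$. Let $D(W)$ be the smallest closed interval that contains the values of $(Z\cap A)(W)$. It is nonempty by (M). Call $(i,W)$ *expensive* if
$$|D(W)|\ge C\bigl(|E_i(W)|+|N_i(W)|\bigr),$$
and *cheap* otherwise.

Take the maximal windows among the expensive pairs, each with the largest $i$ for which it is expensive. Their sets $E_i(W)\cup N_i(W)$ contain $N_{i'}(W')$ for every expensive pair $(i',W')$. Their windows are disjoint, so the lengths $|D(W)|$ sum to at most $\Gamma_A$. Thus expensive pairs account for at most $\Gamma_A/C$ items of $A$. By (3), the expected total over all $k$ heights is at most $kc/C=ku/K$.

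Now let $(i,W)$ be cheap. Each child contributes at most
$$q_W=\min\{\alpha|W|,w_i\}$$
items to $N_i(W)$. By (M), the interval of each contributing child meets $D(W)$. So at most $1+2|D(W)|/\lambda_i$ children contribute. By (2) we have $Cw_i/\lambda_i\le\eta$, and hence
$$|N_i(W)|\le q_W+2\eta\bigl(|E_i(W)|+|N_i(W)|\bigr).$$
Since $\eta\le1/8$, this gives
$$|N_i(W)|\le2q_W+|E_i(W)|/2.\tag{5}$$

If a flooded window $V$ were cheap, (5) would give $|N_i(V)|\le4w_i$. But $|N_i(V)|>\alpha Bw_i/4\ge4w_i$. So flooded windows are expensive and have already been counted.

**Crowded windows.** A *hole* of wave $i$ is a maximal $i$-window $H$ inside a crowded coarse $i$-window such that $|E_i(H)|<\alpha|H|/8$. We claim that, over all waves of $A$,
$$\sum_H|H|\le8w_A/\alpha.\tag{6}$$

Holes of one wave are disjoint, and holes of earlier waves are shorter. Let $H$ be a hole of wave $i$. Each hole strictly inside $H$ lies in a crowded window of an earlier wave, and that window is contained in $H$. The set $E_i$ has density at least $\alpha/4$ in each such window. These windows therefore cover at most half of $H$. It follows that $\sum_H|H|$ is at most twice the length of the union of all holes. This union lies in the union of all crowded windows, whose length is at most $4w_A/\alpha$. This proves (6).

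A *candidate* of wave $i$ is an $i$-window $W$ that is either fine or the parent of a hole of wave $i$ (the enclosing window of twice the length), and that satisfies
$$\alpha|W|/8\le|E_i(W)|\le K|W|.$$

Every item of $N_i$ in a crowded window lies in a candidate. If the item lies in a hole, take the parent of the hole, and otherwise take its fine window. The lower bound on $|E_i(W)|$ follows from the definition of holes. The upper bound follows from (M) and (Z2).

For a candidate we have $q_W\le8|E_i(W)|$. If it is cheap, then (5) gives
$$|N_i(W)|\le17|E_i(W)|,\qquad|D(W)|\le18C|E_i(W)|.\tag{7}$$
Call a cheap candidate *regular* if more than half of $E_i(W)$ is marked, and *porous* otherwise. Every dropped item not yet counted lies in $N_i(W)$ for a regular or porous candidate.

**Regular candidates.** Condition on the coins of the algorithm and on all shifts except that of wave $i$ of $A$. The subphases of the items of $E_i$ end before any item affected by this shift arrives. So the values of $E_i$, their cells under $\pi$, and the candidates of wave $i$ are now fixed.

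For each candidate $W$, fix a median $o_W$ of the values of $E_i(W)$. Suppose $W$ turns out to be regular. Then $E_i(W)$ has a marked item of value at most $o_W$, and one of value at least $o_W$. These lie in children of length at most $\ell_i$. By (M), $o_W$ is within distance $\ell_i$ of $D(W)$. By (7), every child that contributes to $N_i(W)$ has its left endpoint within distance
$$18C|E_i(W)|+2\ell_i$$
of $o_W$. Both this distance and $o_W$ are fixed by the conditioning. So (U) bounds the conditional expectation of $|N_i(W)|\cdot\mathbf 1[W\text{ is regular}]$ by
$$q_W\cdot\frac{4\bigl(18C|E_i(W)|+2\ell_i\bigr)}{\lambda_i}\ \le\ 72\eta\,|E_i(W)|\,\frac{q_W}{w_i}+\frac{8q_W}{BK}.\tag{8}$$

For a fine candidate we have $q_W\le Kw_i/B$ and $q_W\le8|E_i(W)|$. So (8) is $O(|E_i(W)|/(BK))$. Summing over the fine windows and the $B$ waves gives $O(w_A/K)$.

For the parent of a hole, use $q_W\le w_i$ in the first term of (8). Both $q_W$ and $|E_i(W)|$ are at most $K|W|$, so (8) is $O(2^{-k}|W|/K)$. By (6) and $\alpha\ge2^{-k}$, the expected sum of these terms is also $O(w_A/K)$.

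Over all clusters at the $k$ heights, regular candidates therefore account for $O(ku/K)$ items in expectation.

**Porous candidates.** We count these for all $k$ heights together, so that no unmarked item is charged twice. Write a porous candidate as a triple $(A,i,W)$, and add a superscript $A$ to its sets. Define a partial order by $(A,i,W)\preceq(A',i',W')$ if $W\subseteq W'$ and one of the following holds:

- $A=A'$ and $i\le i'$;
- $A\subseteq E^{A'}_{i'}$.

In this case the set $E^A_i(W)\cup N^A_i(W)$ is contained in the corresponding set of the second triple.

Two triples whose sets $E^A_i(W)$ and $E^{A'}_{i'}(W')$ intersect are comparable. To see this, note that their clusters are nested and so are their windows. If $A=A'$ and $i<i'$, then $|W|\le L_{i+1}\le|W'|$. If $A\subsetneq A'$, then $A$ lies in a child $a$ of $A'$ from a wave before $i'$, and $|W|\le L_A\le L_a\le|W'|$. The remaining cases are symmetric or immediate.

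Hence the maximal porous triples have disjoint sets $E^A_i(W)$. By (7), the items in the sets $N^A_i(W)$ of all porous triples number at most
$$18\sum_{\text{maximal triples}}|E^A_i(W)|.$$
At least half of each set $E^A_i(W)$ lies outside $G_j$. All of it lies in $G_{j+k}$, because $A(W)$ meets $Z$ and is contained in a single piece of height $j+k$. So the count is at most $36\,|G_{j+k}\setminus G_j|$.

Adding the selected, expensive, regular and porous contributions proves the lemma. ∎

## 5 Conclusion and open questions

Theorems 1 and 2 determine the recourse of online sorting up to an additive constant for all ratios from $\log^{(4)}n$ upwards. We mention three remaining questions.

**Very small ratios.** Our bounds do not match for $c=o(\log^{(4)}n)$. For a constant ratio, the recourse is at least $\log^{(4)}n-O(1)$, while Remark 13 gives $O(2^{(\log\log n)^\delta})$. Each stage of Lemma 12 traverses the value range once. Can the stages share a constant number of traversals?

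**Worst-case recourse.** A single insertion in our algorithm may move a linear number of items. Can the same trade-off be achieved with a bound on the moves in each insertion?

**Online TSP.** The lower bound applies to the online TSP of [2] in every metric space that contains a line segment. The upper bound uses the order of the line. What is the trade-off in $\mathbb R^d$ or in general metrics?

## Appendix A. Proofs from §2

*Proof of Claim 5.* In both cases $\nu$ is carried by finitely many dyadic intervals $Q$ with $\nu(Q)>|Q|/2$. Each lies in a maximal such interval. Maximal dyadic intervals are disjoint, and each has positive mass, so the family is finite. The interval $[0,N)$ does not qualify. Hence every maximal $J$ has a parent that does not qualify, which gives $\nu(J)\le|J|$. Summing $|J|<2\nu(J)$ bounds the total length. ∎

*Proof of Claim 6.* Arrange the members in a forest by inclusion, placing equal members on a chain. Let $a_d$ be the total length at depth $d$, where roots have depth $0$. Put $s_d=\sum_{d'\ge d}a_{d'}$.

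Applying sparsity to each member at depth $d$ gives $s_d\le\kappa a_d$. Therefore $s_{d+1}=s_d-a_d\le(1-1/\kappa)s_d$, and so $s_d\le e^{-d/\kappa}s_0$. At most $\kappa$ members are equal to any given one. So a member contained in more than $h\kappa$ members has depth at least $(h-1)\kappa$, and the claim follows. ∎

## Appendix B. Proofs from §3

*Proof of Claim 11.* Put $v_e=\log\xi_e$. Then $v_{e+1}=2v_e(1+\theta_e)$, where $|\theta_e|\le\frac{5\log v_e}{2v_e}$. For large $\xi^*$ we have $|\theta_e|\le1/4$, so $v_e$ grows at least geometrically. Hence $\sum_e|\theta_e|=O(1)$ and $\sum_e\xi_e^{-1/2}=O(1)$. Taking logarithms and summing gives
$$\log v_e=\log v_0+e+\sum_{i<e}\log(1+\theta_i)=\log v_0+e\pm O(1).$$
∎
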